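\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{The Gap Between Vector and Scalar Linear Network Coding is Unbounded for Three Messages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a multicast network with $h$ messages has a vector solution of dimension $t\geq2$ over $\F_q$. This paper determines how large the minimum field size $q_s$ of a scalar linear solution can be. For $h\geq3$ there is no bound: for all such $h,q,t$ and every $Q$, we construct a minimal network with a vector solution and with $q_s>Q$. Three messages and an alphabet of size four already suffice. This replaces the gap $q^{(h-2)t^2/h+o(t)}$ of Etzion and Wachter-Zeh by an unbounded one, and disproves their conjecture that their gap is the largest possible. For $h=2$, the largest value of $q_s$ is exactly the least prime power that is at least $q+q^2+\dots+q^t$. Finally, for fixed $q$ and $t$, we give networks with $N$ receivers and $O(\log N)$ messages for which $q_s=\Omega(\sqrt N/\log^2N)$.
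\end{abstract}

\section{Introduction}

In a multicast network, one source sends $h$ messages to each of $N$ receivers. If nodes may combine packets, this is possible exactly when every cut between the source and a receiver has at least $h$ edges~\cite{ACLY}, and linear operations over a large finite field suffice~\cite{LYC}. The field governs the cost of the arithmetic at the nodes, so one asks for the smallest size $q_s$ of a field over which a given network has a scalar linear solution. Any field with at least $N$ elements will do~\cite{Jaggi}. Some networks need a field size of order $\sqrt N$~\cite{LL}, and we know of no family that needs a larger order.

In vector network coding~\cite{EF}, a packet is a vector of length $t$ over $\F_q$, and the coefficients are $t\times t$ matrices. If a network has such a solution, the difference $q_s-q^t$ is called the \emph{gap}. The first multicast networks with a positive gap are due to Sun \emph{et al.}~\cite{Sun}. Etzion and Wachter-Zeh~\cite{EW} used subspace codes on generalized combination networks to obtain the gap $q^{(h-2)t^2/h+o(t)}$ for even $h\geq4$, and $q^{(h-3)t^2/(h-1)+o(t)}$ for odd $h\geq5$. They conjectured that no network needs a larger field, proposed $q^{t^2}$ as a first upper bound to aim for, and asked for the answer when $h=3$ \cite[Section~IX, Problems 6 and 7]{EW}.

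Several works have continued this line. Etzion and Zhang~\cite{EZ} developed the underlying theory of covering Grassmannian codes. Liu \emph{et al.}~\cite{Liu} showed that, for generalized combination networks with direct links and fixed structure, the gap measured in bits is $\Theta(\log r)$, where $r$ is the number of middle nodes. Cai \emph{et al.}~\cite{Cai} studied \emph{minimal} networks, from which no edge can be deleted. They found the largest gap among minimal networks with two messages, and obtained positive gaps for minimal networks with more messages. An error-correcting version of the question was recently treated by Zhou and Fu~\cite{ZF}. In the known lower bounds, the gap grows only when the vector alphabet grows.

This paper solves the extremal problem for all parameters. Let $\Gamma(h,q,t)$ be the supremum of $q_s$ over all multicast networks with $h$ messages that have a vector solution of dimension $t$ over $\F_q$. Let $\psi(x)$ be the least prime power that is at least $x$. Theorems~\ref{thm:two} and~\ref{thm:main} show that, for every prime power $q$ and every $t\geq2$,
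\[
\Gamma(h,q,t)=
\begin{cases}
\psi(q+q^2+\dots+q^t), & h=2,\\
\infty, & h\geq3.
\end{cases}
\]
For $h\geq3$, the supremum is infinite even among minimal networks. Thus the conjecture of~\cite{EW} is false, and no other function of $h$, $q$ and $t$ can take the place of the conjectured bound.

The gaps in~\cite{EW,Liu,Cai} come from networks with one middle layer. We use many layers, each of which forms all possible combinations of two packets from the earlier ones. A scalar solution over a small field must eventually stop producing new coding vectors. At that moment it yields a finite configuration of points with a strong closure property, and a counting argument shows that no such configuration exists.

These networks are very large. A second construction, in which $h$ grows logarithmically, keeps $q$ and $t$ fixed and has $q_s=\Omega(\sqrt N/\log^2N)$ (Theorem~\ref{thm:small}). Hence a network that is solvable with two-bit packets can need almost as large a field as any known network with the same number of receivers.

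Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:two} treats two messages. Section~\ref{sec:family} defines the networks for three or more messages, and Section~\ref{sec:scalar} analyzes their scalar solutions. The second construction is in Section~\ref{sec:small}. Section~\ref{sec:concl} lists some open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Finite Fields and Subspaces}

Throughout, $q$ is a prime power and $t\geq2$. The letter $F$ denotes the finite field of a scalar solution, which need not be related to $\F_q$. A $j$-\emph{subspace} is a subspace of dimension $j$. The \emph{points} and \emph{lines} of $F^h$ are its $1$-subspaces and $2$-subspaces, and a line is identified with its set of points. Two distinct points lie on exactly one line.

Two subspaces are \emph{disjoint} if their intersection is $\{0\}$. A $2t$-dimensional space over $\F_q$ has a \emph{spread}, that is, a set of $q^t+1$ pairwise disjoint $t$-subspaces: take the $1$-subspaces of $\F_{q^t}^2$. By a change of basis, the spread can be chosen to contain any given $t$-subspace. Counting ordered bases shows that a uniformly random $t$-subspace of this space lies in a given $j$-subspace, $j\geq t$, with probability
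\begin{equation}\label{eq:prob}
\prod_{i=0}^{t-1}\frac{q^j-q^i}{q^{2t}-q^i}.
\end{equation}

\subsection{Network Coding}

A \emph{network} is a finite directed acyclic multigraph with one source, from which every node is reachable, and a set of receivers. The source holds $h$ messages from $\F_q^t$, and each edge carries one packet from $\F_q^t$. This packet is an $\F_q$-linear function of the packets entering the tail of the edge, or of the messages if the tail is the source. The code is a $(q,t)$-\emph{solution} if every receiver can recover all messages.

The packet on an edge $e$ is obtained from the messages by a $t\times ht$ global coding matrix, whose row space we denote by $U_e$. A node can send a given subspace of dimension at most $t$ exactly when it lies in the sum of the subspaces entering the node. A receiver decodes exactly when this sum is $\F_q^{ht}$. A \emph{scalar linear solution} over $F$ is defined in the same way, with packets in $F$ and global coding vectors in $F^h$.

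A \emph{relay} is a node with exactly one incoming edge. In a scalar code, $f_a$ denotes the global coding vector entering the relay $a$. The vectors leaving $a$ are multiples of $f_a$.

Following~\cite{Cai}, a solvable network is \emph{minimal} if every edge belongs to a cut of size $h$ between the source and some receiver. Deleting any edge then makes the network unsolvable.

\section{Networks with Two Messages}\label{sec:two}

In this section $h=2$. Put $\mu=1+q+\dots+q^t$.

\subsection{From a Vector Solution to a Scalar Solution}

The next proof uses the hyperplanes through a fixed subspace, as do the colorings of $q$-Kneser graphs in~\cite{CGR} and the bound in \cite[Lemma~1]{Liu}.

\begin{lemma}\label{lem:twoup}
A network with two messages and a $(q,t)$-solution has a scalar linear solution over every field $F$ with $|F|+1\geq\mu$.
\end{lemma}

\begin{IEEEproof}
Fix a $(t-1)$-subspace $Z$ of $\F_q^{2t}$, and let $H_1,\dots,H_\mu$ be the hyperplanes containing it. Since $\dim(U_e+Z)<2t$, every $U_e$ lies in some $H_i$. Choose pairwise linearly independent vectors $f_1,\dots,f_\mu\in F^2$.

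In topological order, we give each edge $e$ an index $i(e)$ with $U_e\subseteq H_{i(e)}$, and send $f_{i(e)}$ on $e$. Suppose that the tail of $e$ is not the source and that all edges entering it have the same index $i$. Then $U_e\subseteq H_i$, and we put $i(e)=i$. In every other case the tail knows both scalar messages, and we take any $i(e)$ with $U_e\subseteq H_{i(e)}$.

The subspaces entering a receiver span $\F_q^{2t}$, so its incoming edges do not all have the same index. Hence it obtains two independent vectors.
\end{IEEEproof}

\subsection{An Extremal Network}

\begin{construction}\label{con:two}
For each $t$-subspace of $\F_q^{2t}$, take a relay fed by the source. For each set of relays whose subspaces span $\F_q^{2t}$, take a receiver with one incoming edge from each of them.
\end{construction}

Sending to each relay its own subspace is a $(q,t)$-solution.

\begin{lemma}\label{lem:twolow}
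If this network has a scalar linear solution over $F$, then $|F|+1\geq\mu$.
\end{lemma}

\begin{IEEEproof}
Assign each relay $a$ to one of the $|F|+1$ points of $F^2$ that contains $f_a$. The relays assigned to one point are not the input set of a receiver, so their subspaces lie in a common hyperplane. Taking orthogonal complements, we get a set $B$ of at most $|F|+1$ points of $\F_q^{2t}$ such that every $t$-subspace contains a point of $B$.

The bound $|B|\geq\mu$ is due to Bose and Burton~\cite{BB}, and we recall the argument. Let $Z$ be a maximal subspace containing no point of $B$. Then $\dim Z\leq t-1$, so at least $\mu$ subspaces of dimension $\dim Z+1$ contain $Z$. Each of them contains a point of $B$, and any two of them intersect in $Z$. Thus these points are distinct.
\end{IEEEproof}

\subsection{Analysis}

The two lemmas give the exact answer.

\begin{theorem}\label{thm:two}
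$\Gamma(2,q,t)=\psi(q+q^2+\dots+q^t)$.
\end{theorem}

For minimal networks with two messages, $q_s\leq\psi(q^t+q^{t-1}-1)$ by~\cite{Cai}. Dropping minimality can therefore increase the gap. For $q=t=2$, the largest $q_s$ is $5$ among minimal networks and $7$ in general.

\section{A Family of Iterated Networks}\label{sec:family}

\subsection{The Networks}

Let $h\geq3$ and $W=\F_q^{3t}$. A \emph{label} is a $t$-subspace of $W$, and $\cG$ is the set of labels. Three labels are \emph{independent} if their sum is $W$. Any label, and any pair of disjoint labels, extends to an independent triple.

\begin{construction}\label{con:main}
For $D\geq0$, the network $\cN_D$ has sets of relays $A_0\subseteq A_1\subseteq\dots\subseteq A_D$, and each relay $a$ has a label $U_a$.
\begin{enumerate}
\item The set $A_0$ has one relay for each label, fed by the source.
\item Let $0\leq i<D$. For each pair $\{a,b\}\subseteq A_i$ with disjoint labels, add a new \emph{coding node} with incoming edges from $a$ and $b$. For each label $U\subseteq U_a+U_b$, add a new relay with label $U$, fed by this coding node. The set $A_{i+1}$ consists of $A_i$ and all these new relays.
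\item For each triple $\{a,b,c\}\subseteq A_D$ with independent labels, add a receiver. It has one incoming edge from each of $a,b,c$, and $h-3$ direct links from the source.
\end{enumerate}
\end{construction}

For $h=3$ and $D=0$, this is a Kneser network of~\cite{Cai}.

\subsection{Vector Solution}

\begin{lemma}\label{lem:vec}
The network $\cN_D$ has a $(q,t)$-solution and is minimal.
\end{lemma}

\begin{IEEEproof}
Let $W$ be the space of coefficient vectors of the first three messages. Each relay $a$ receives and forwards the subspace $U_a$, which is possible by Steps 1 and 2. The direct links carry the other $h-3$ messages. Every receiver decodes, because its three labels span $W$.

For a receiver $\{a,b,c\}$, its incoming edges form a cut of size $h$. So do its direct links together with the edges entering $a,b,c$. Every relay belongs to an independent triple, so it remains to consider the two edges entering a coding node. This node feeds two relays with disjoint labels. Complete them to an independent triple by a relay $c\in A_0$. The two edges, the edge entering $c$, and the direct links form a cut of size $h$ for the resulting receiver.
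\end{IEEEproof}

\section{Scalar Linear Solutions of the Iterated Networks}\label{sec:scalar}

\subsection{Overview}

We first show that a scalar solution of $\cN_D$ over a small field produces a \emph{closed system} of points. We then describe the labels that can occur on a line and at a point of such a system. Finally, we estimate one sum of squares from below and from above, and find that the two estimates contradict each other.

\subsection{Closed Systems}

\begin{definition}
A \emph{closed system} in $F^h$ is a family $(P_U)_{U\in\cG}$ of nonempty sets of points with the following properties.
\begin{enumerate}
\item[(P1)] If $U_1,U_2,U_3$ are independent and $x_i\in P_{U_i}$, then $x_1,x_2,x_3$ are distinct and not collinear.
\item[(P2)] If $U_1,U_2$ are disjoint and $x_i\in P_{U_i}$, then the line through $x_1$ and $x_2$ meets $P_U$ for every label $U\subseteq U_1+U_2$.
\end{enumerate}
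\end{definition}

By (P1), the sets $P_{U_1}$ and $P_{U_2}$ have no common point when $U_1$ and $U_2$ are disjoint, so the line in (P2) is well defined. Other pairs of sets may overlap.

\begin{lemma}\label{lem:closed}
Let $Q\geq2$ and $D=|\cG|Q^h$. If $\cN_D$ has a scalar linear solution over a field $F$ with $|F|\leq Q$, then there is a closed system in $F^h$.
\end{lemma}

\begin{IEEEproof}
A receiver has only $h$ incoming edges. Hence $f_a,f_b,f_c$ are linearly independent whenever $U_a,U_b,U_c$ are independent. In particular, every $f_a$ is nonzero. Put
\[
P^{(i)}_U=\{\langle f_a\rangle : a\in A_i,\ U_a=U\},\qquad 0\leq i\leq D.
\]
These sets are nonempty, increase with $i$, and satisfy (P1) for each $i$. Since $F^h$ has fewer than $Q^h$ points, $\sum_U|P^{(i)}_U|<D$ for all $i$. So there is an $i<D$ with $P^{(i+1)}_U=P^{(i)}_U$ for all $U$.

Let $a,b\in A_i$ have disjoint labels, and let $U\subseteq U_a+U_b$ be a label. By Step 2, some relay $c\in A_{i+1}$ has label $U$ and $f_c\in\langle f_a,f_b\rangle$. The point $\langle f_c\rangle$ belongs to $P^{(i+1)}_U=P^{(i)}_U$. This is (P2).
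\end{IEEEproof}

\subsection{Labels on Lines and at Points}

In this subsection and the next, $(P_U)$ is a closed system. Call a line \emph{rich} if it meets $P_{U_1}$ and $P_{U_2}$ for some disjoint labels $U_1,U_2$.

\begin{lemma}\label{lem:line}
For each rich line $\ell$ there is a subspace $T_\ell\subseteq W$ with $2t\leq\dim T_\ell\leq3t-1$ such that $\ell$ meets $P_U$ if and only if $U\subseteq T_\ell$.
\end{lemma}

\begin{IEEEproof}
Consider the subspaces $T$ of dimension at least $2t$ such that $\ell$ meets $P_U$ for all labels $U\subseteq T$. By (P2), there is at least one. Let $T$ be a maximal one. By (P1), $T\neq W$.

Suppose that $\ell$ meets $P_{U'}$ and that there is a vector $v\in U'\setminus T$. Let $U$ be a label contained in $T+\langle v\rangle$ but not in $T$. Write $U=Y+\langle v+w\rangle$, where $Y=U\cap T$ has dimension $t-1$ and $w\in T$. The subspace $Z=U'\cap T$ has dimension less than $t$. Thus $\dim(T/Z)>t$, while the image of $Y+\langle w\rangle$ in $T/Z$ has dimension at most $t$. Hence there is a label $U_1\subseteq T$ with
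\[
U_1\cap Z=\{0\},\qquad Y+\langle w\rangle\subseteq U_1+Z.
\]
Now $U_1$ and $U'$ are disjoint, $U\subseteq U_1+U'$, and $\ell$ meets both $P_{U_1}$ and $P_{U'}$. By (P2), $\ell$ meets $P_U$. So $T+\langle v\rangle$ contradicts the maximality of $T$, and we may take $T_\ell=T$.
\end{IEEEproof}

\begin{lemma}\label{lem:point}
For each $x\in\bigcup_UP_U$, the sum $S_x$ of all labels $U$ with $x\in P_U$ has dimension at most $2t-1$.
\end{lemma}

\begin{IEEEproof}
Suppose not, and let $x\in P_U$. Choose a $2t$-subspace $V$ with $U\subseteq V\subseteq S_x$, and a label $U'$ with $V+U'=W$. Then $U$ and $U'$ are disjoint, so the line $\ell$ through $x$ and a point of $P_{U'}$ is rich. By Lemma~\ref{lem:line}, $T_\ell\supseteq S_x+U'=W$, which is impossible.
\end{IEEEproof}

\subsection{Two Estimates}

Write $n_U=|P_U|$ and $a_\ell(U)=|\ell\cap P_U|$. For a $2t$-subspace $V\subseteq W$, let $\cL_V$ be the set of rich lines $\ell$ with $V\subseteq T_\ell$. Thus $a_\ell(U)\geq1$ whenever $\ell\in\cL_V$ and $U\subseteq V$.

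If $U_1,U_2\subseteq V$ are disjoint labels, every pair in $P_{U_1}\times P_{U_2}$ lies on exactly one line, and this line is in $\cL_V$. Therefore
\begin{equation}\label{eq:cross}
\sum_{\ell\in\cL_V}a_\ell(U_1)\,a_\ell(U_2)=n_{U_1}n_{U_2}.
\end{equation}
Counting ordered pairs of distinct points of $P_U$ gives
\begin{equation}\label{eq:same}
\sum_{\ell}a_\ell(U)\bigl(a_\ell(U)-1\bigr)\leq n_U(n_U-1)
\end{equation}
for any set of lines.

The lower estimate uses inner products of incidence vectors, in the manner of the classical proof of Fisher's inequality.

\begin{lemma}\label{lem:lower}
For every label $U$ and every $2t$-subspace $V\supseteq U$,
\[
\sum_{\ell\in\cL_V}a_\ell(U)^2\geq(1-q^{-t})\,n_U^2.
\]
\end{lemma}

\begin{IEEEproof}
Put $k=q^t$, and take a spread $U,U_0,\dots,U_{k-1}$ of $V$. Number it so that $n_{U_0}\leq n_{U_i}$ for all $i$. For each member $X$ of the spread, define the real vector
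\[
g_X=\bigl(a_\ell(X)/n_X\bigr)_{\ell\in\cL_V}.
\]
By~\eqref{eq:cross}, the vectors of two different members have inner product $1$. For $i\geq1$,
\[
\sum_{\ell\in\cL_V}a_\ell(U_i)\leq\sum_{\ell\in\cL_V}a_\ell(U_i)a_\ell(U_0)=n_{U_i}n_{U_0}\leq n_{U_i}^2.
\]
Adding~\eqref{eq:same} gives $\|g_{U_i}\|^2\leq2$. Hence the sum $g=g_{U_1}+\dots+g_{U_{k-1}}$ satisfies
\[
\|g\|^2\leq2(k-1)+(k-1)(k-2)=k(k-1).
\]
The inner product of $g_U$ and $g$ is $k-1$. By the Cauchy--Schwarz inequality, $\|g_U\|^2\geq(k-1)/k$.
\end{IEEEproof}

The upper estimate uses labels that overlap $U$ in dimension $t-1$. This is where vector coding differs from scalar coding.

\begin{lemma}\label{lem:upper}
Let $U$ be a label for which $n=n_U$ is largest. Then some $2t$-subspace $V\supseteq U$ satisfies
\[
\sum_{\ell\in\cL_V}a_\ell(U)^2<(q^{-t}+q^{1-t})\,n^2.
\]
\end{lemma}

\begin{IEEEproof}
Choose $V$ uniformly at random among the $2t$-subspaces containing $U$. Below, $\ell$ ranges over the rich lines that meet $P_U$, since no other line can belong to $\cL_V$. For such a line $U\subseteq T_\ell$, and $j=\dim(T_\ell/U)$ satisfies $t\leq j\leq2t-1$. The probability $\omega_\ell$ that $\ell\in\cL_V$ is given by~\eqref{eq:prob}, applied in $W/U$. Every factor in~\eqref{eq:prob} is less than $1/q$, and the last factor is
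\[
\lambda_\ell=\frac{q^j-q^{t-1}}{q^{2t}-q^{t-1}}=\frac{|T_\ell|-q^{2t-1}}{|W|-q^{2t-1}}.
\]
Consequently,
\begin{equation}\label{eq:omega}
\omega_\ell\leq q^{-t}\qquad\text{and}\qquad\omega_\ell\leq q^{1-t}\lambda_\ell.
\end{equation}

We claim that every $x\in P_U$ satisfies
\begin{equation}\label{eq:degree}
\sum_{\ell\ni x}\lambda_\ell\leq n.
\end{equation}
By Lemma~\ref{lem:point}, $S_x$ lies in a $(2t-1)$-subspace $S$. Fix a $(t-1)$-subspace $Y\subset U$. For $v\in W\setminus S$, the space $U_v=Y+\langle v\rangle$ is a label, and $x\notin P_{U_v}$. If a rich line $\ell$ through $x$ has $v\in T_\ell$, then $U_v\subseteq T_\ell$, so $\ell$ contains a point of $P_{U_v}$. This point differs from $x$ and hence determines $\ell$. There are therefore at most $n_{U_v}\leq n$ such lines. Summing over $v$ gives
\[
\sum_{\ell\ni x}|T_\ell\setminus S|\leq n\,(|W|-q^{2t-1}).
\]
Since $|T_\ell\setminus S|\geq|T_\ell|-q^{2t-1}$, this proves~\eqref{eq:degree}.

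By~\eqref{eq:same}, \eqref{eq:omega} and~\eqref{eq:degree}, the expected value of the sum in the lemma is
\begin{align*}
&\sum_\ell\omega_\ell\,a_\ell(U)\bigl(a_\ell(U)-1\bigr)+\sum_{x\in P_U}\sum_{\ell\ni x}\omega_\ell\\
&\quad\leq q^{-t}n(n-1)+q^{1-t}n^2<(q^{-t}+q^{1-t})\,n^2.
\end{align*}
Some $V$ does not exceed the expected value.
\end{IEEEproof}

\subsection{Comparison of the Solutions}

\begin{theorem}\label{thm:main}
Let $h\geq3$, $t\geq2$ and $Q\geq2$ be integers, and let $q$ be a prime power. For $D=|\cG|Q^h$, the minimal network $\cN_D$ has a $(q,t)$-solution but no scalar linear solution over any field with at most $Q$ elements. In particular, $\Gamma(h,q,t)=\infty$.
\end{theorem}

\begin{IEEEproof}
Lemma~\ref{lem:vec} gives the vector solution and minimality. If the scalar solution existed, Lemma~\ref{lem:closed} would give a closed system. Lemmas~\ref{lem:lower} and~\ref{lem:upper} would then imply
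\[
1-q^{-t}<q^{-t}+q^{1-t},
\]
that is, $q^t<q+2$. But $q^t\geq q^2\geq q+2$.
\end{IEEEproof}

A $(2,2)$-solution is also a scalar, possibly nonlinear, solution over an alphabet of size four. This answers the first question of \cite[Section~IX, Problem~9]{EW}.

\begin{corollary}
For every $h\geq3$, there are minimal networks with $h$ messages that are solvable over an alphabet of size four and have arbitrarily large $q_s$.
\end{corollary}

\section{Networks with Few Receivers}\label{sec:small}

\subsection{Overview}

The size of $\cN_D$ is doubly exponential in $D$. We now give much smaller networks, at the price of logarithmically many messages. They consist of chains in which each coding node combines two consecutive source packets, so that decoding depends on products of coefficients. This pattern comes from the networks of~\cite{SLL,Sun}. We exploit the fact that scalar coefficients commute and matrix coefficients do not, as has been done for multilinear representations of matroids~\cite{PvZ}.

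Fix an integer $Q\geq2$, and put
\begin{gather*}
d=\lceil\log_2(2Q)\rceil,\quad m=3d,\quad h=2m,\\
r=2Q,\quad k=\lceil8\ln(8q^tQ^{2m})\rceil.
\end{gather*}
Identify $\F_q^t$ with $K=\F_{q^t}$. Let $\beta$ be a primitive element of $K$, and let $\sigma(x)=x^q$. Since $t\geq2$, we have $\beta^{q-1}\neq1$. For $1\leq j\leq m$, define invertible $\F_q$-linear maps $g_{j,0},g_{j,1}$ on $K$ as follows. The map $g_{j,0}$ is the identity. The map $g_{j,1}$ is $\sigma$, multiplication by $\beta$, or $\sigma^{-1}$, according as $j\equiv1$, $2$, or $0\pmod3$.

A \emph{word} is a pair $\pi=(s,b)\in\{0,1\}^d\times\{0,1\}^d$. Write
\[
(\pi_1,\dots,\pi_m)=(s_1,b_1,s_1,\ \dots,\ s_d,b_d,s_d).
\]
Then $g_{1,\pi_1}\circ\dots\circ g_{m,\pi_m}$ is multiplication by
\[
\gamma(\pi)=\prod_{i=1}^d\beta^{\,b_iq^{s_i}}\in K^*.
\]

\subsection{Choosing Lists of Words}

For an array $c=(c_{j,e})\in(F^*)^{m\times2}$, put $c(\pi)=\prod_{j=1}^mc_{j,\pi_j}$. A list of words \emph{fits} a map $\chi:F^*\to K^*$ if there is an array $c$ such that $\chi(c(\pi))=\gamma(\pi)$ for every word $\pi$ in the list.

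\begin{lemma}\label{lem:lists}
There are $r$ lists, each of $k$ words, with the following property. For every field $F$ with $|F|\leq Q$ and every $\chi:F^*\to K^*$, fewer than $Q$ of the lists fit $\chi$.
\end{lemma}

\begin{IEEEproof}
Fix $F$, $\chi$ and $c$. We first show that a uniformly random word $\pi=(s,b)$ has $\chi(c(\pi))\neq\gamma(\pi)$ with probability at least $1/8$.

The product $c(\pi)$ factors as $c'(s)c''(b)$. Independently of $s$, choose $b'$ uniformly among the vectors with $c''(b')=c''(b)$. Then $\pi'=(s,b')$ is also uniformly distributed, and $c(\pi')=c(\pi)$. The probability that $b'=b$ is the number of values of $c''$ divided by $2^d$, which is at most $1/2$.

If $b_i\neq b'_i$, then changing $s_i$ multiplies $\gamma(\pi)/\gamma(\pi')$ by $\beta^{\pm(q-1)}\neq1$. So for $b\neq b'$, at least half of the vectors $s$ give $\gamma(\pi)\neq\gamma(\pi')$. Thus, with probability at least $1/4$, one of the two words violates the equation $\chi(c(\cdot))=\gamma(\cdot)$. Both words are uniform, so each does so with probability at least $1/8$.

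Now choose all words of all lists independently and uniformly. There are at most $Q^{2m}$ arrays $c$, so one list fits $\chi$ with probability at most
\[
Q^{2m}(7/8)^k\leq Q^{2m}e^{-k/8}\leq(8q^t)^{-1}.
\]
There are at most $Qq^{tQ}$ choices of $F$ and $\chi$, and at most $4^Q$ sets of $Q$ lists. Hence the required property fails with probability at most
\[
Qq^{tQ}\cdot4^Q\cdot(8q^t)^{-Q}=Q2^{-Q}<1,
\]
which proves the lemma.
\end{IEEEproof}

\subsection{Vector Solution}

\begin{construction}\label{con:small}
Take $r$ \emph{chains}, and give each one of the lists from Lemma~\ref{lem:lists}. Chain $i$ consists of relays $w_{i,0},\dots,w_{i,m}$ fed by the source. The end relays $w_{i,0}=u$ and $w_{i,m}=v$ are common to all chains, and the others are distinct. Thus any two chains together have $h$ relays.

For $1\leq j\leq m$, a coding node has incoming edges from $w_{i,j-1}$ and $w_{i,j}$, and feeds two further relays $z_{i,j,0}$ and $z_{i,j,1}$. There are two kinds of receivers.
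\begin{enumerate}
\item For each $z_{i,j,e}$ and each $w\in\{w_{i,j-1},w_{i,j}\}$, a receiver is fed by the $h$ relays of chains $i$ and $i+1$ (modulo $r$), except that $w$ is replaced by $z_{i,j,e}$.
\item Let $\pi$ and $\pi'$ be words in the lists of chains $i<i'$, with $\gamma(\pi)\neq\gamma(\pi')$. A receiver is fed by the $h$ relays $z_{i,j,\pi_j}$ and $z_{i',j,\pi'_j}$, $1\leq j\leq m$.
\end{enumerate}
\end{construction}

\begin{lemma}\label{lem:smallvec}
This network has a $(q,t)$-solution and is minimal.
\end{lemma}

\begin{IEEEproof}
We denote a relay and its packet by the same symbol. Write the $h$ messages as $u,v\in K$ and $y,y'\in K^{m-1}$. Identify $K^{m-1}$ with the field of order $q^{t(m-1)}\geq r$, and choose distinct elements $\theta_1,\dots,\theta_r$ in it. Send
\begin{align*}
(w_{i,1},\dots,w_{i,m-1})&=y+\theta_iy',\\
z_{i,j,e}&=w_{i,j-1}-g_{j,e}(w_{i,j}).
\end{align*}
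The packets of any two chains determine all messages. Since $g_{j,e}$ is invertible, the receivers of the first kind decode. By successive substitution, a receiver of the second kind computes $u-\gamma(\pi)v$ and $u-\gamma(\pi')v$. It obtains $u$ and $v$, and then all packets of both chains.

Every receiver is fed by $h$ relays, and every relay feeds a receiver. So each edge entering a receiver or a relay lies in a cut of size $h$. For the edge from a relay $w$ to a coding node, take the receiver of the first kind in which an output of this node replaces $w$. This edge and the edges entering the other $h-1$ relays of the two chains form a cut.
\end{IEEEproof}

\subsection{Scalar Solution}

\begin{theorem}\label{thm:small}
Fix a prime power $q$ and $t\geq2$. For every $Q\geq2$, Construction~\ref{con:small} gives a minimal network with a $(q,t)$-solution, $O(\log Q)$ messages, $N=O(Q^2\log^4Q)$ receivers, and $q_s>Q$. In particular,
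\[
h=O(\log N)\qquad\text{and}\qquad q_s=\Omega\bigl(\sqrt N/\log^2N\bigr).
\]
\end{theorem}

\begin{IEEEproof}
We have $Q\leq4rm\leq N\leq4rm+\binom r2k^2$ and $k=O(\log^2Q)$. By Lemma~\ref{lem:smallvec}, it remains to prove that $q_s>Q$.

Suppose that there is a scalar linear solution over $F$, with $|F|\leq Q$. The vector entering $z_{i,j,e}$ is a combination of those entering $w_{i,j-1}$ and $w_{i,j}$. Both coefficients are nonzero, since otherwise a receiver of the first kind would have rank less than $h$. So this vector is a nonzero multiple of
\[
f_{w_{i,j-1}}-c^{(i)}_{j,e}f_{w_{i,j}},\qquad c^{(i)}_{j,e}\in F^*.
\]
By telescoping, $f_u-c^{(i)}(\pi)f_v$ is a combination, with nonzero coefficients, of the vectors entering $z_{i,1,\pi_1},\dots,z_{i,m,\pi_m}$. The $h$ vectors at a receiver of the second kind are linearly independent. Therefore, for words $\pi,\pi'$ in the lists of chains $i\neq i'$,
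\begin{equation}\label{eq:sep}
\gamma(\pi)\neq\gamma(\pi')\quad\Longrightarrow\quad c^{(i)}(\pi)\neq c^{(i')}(\pi').
\end{equation}

Say that a word $\pi$ in the list of chain $i$ \emph{attains} the value $c^{(i)}(\pi)$. Call an element of $F^*$ \emph{ambiguous} if it is attained by two listed words with different values of $\gamma$. By~\eqref{eq:sep}, these two words belong to the same chain. No word of another chain attains this element, because its value of $\gamma$ would differ from that of at least one of the two. So fewer than $Q$ chains attain an ambiguous element.

For each attained element that is not ambiguous, define $\chi$ to be the common value of $\gamma$ on the words that attain it. Define $\chi$ arbitrarily elsewhere. The lists of the remaining chains, of which there are more than $Q$, all fit $\chi$. This contradicts Lemma~\ref{lem:lists}.
\end{IEEEproof}

\section{Conclusions and Problems for Future Research}\label{sec:concl}

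The largest gap between vector and scalar linear solutions of multicast networks is now known for every $h\geq2$, $q$ and $t\geq2$. It equals $\psi(q+\dots+q^t)-q^t$ for two messages, and it is unbounded for three or more. The following questions remain.

\begin{enumerate}
\item With $h$, $q$ and $t$ all fixed, can $q_s$ grow as a positive power of $N$? Theorem~\ref{thm:main} uses far larger networks, and Theorem~\ref{thm:small} lets $h$ grow.
\item Can the factor $\log^2N$ in Theorem~\ref{thm:small} be removed?
\item Our lower bounds concern scalar linear solutions. Is there also an unbounded gap between dimension $t$ and a smaller dimension $t'\geq2$, or between nonlinear solutions and vector solutions?
\end{enumerate}

\end{document}
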